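\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\HN}{\mathcal{H}^{(N)}}
\newcommand{\vA}{\boldsymbol{A}}
\newcommand{\vE}{\boldsymbol{E}}
\newcommand{\vj}{\boldsymbol{j}}
\newcommand{\Aq}{\hat{\boldsymbol{A}}_\kappa}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\vep}{\boldsymbol{\epsilon}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\scp}[2]{\langle #1 , #2 \rangle}
\newcommand{\proj}[1]{| #1 \rangle \langle #1 |}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

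\begin{document}

\title{A Short Derivation of the Maxwell--Schr\"odinger Equations\\ from the Pauli--Fierz Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Leopold and Pickl proved that $N$ charged bosons, coupled with strength $N^{-1/2}$ to the quantized electromagnetic field, follow the Maxwell--Schr\"odinger equations for large $N$, provided that the charges start near a condensate and the photons near a coherent state. We give a short, self-contained proof of their theorem under the same hypotheses. It rests on two estimates. The first concerns one matrix element of the Hamiltonian, which controls both the depletion of the condensate and the energy of the depleted part of the state. The second is a law of large numbers for the current, which the pull-through formula turns into a bound on the field. The argument also lowers the power of the ultraviolet cutoff in the exponent of the error bounds from four to two.
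\end{abstract}

\noindent
\textbf{MSC class:} 35Q40, 81Q05, 81V10, 82C10

\section{Setting of the problem}

When many charges occupy the same orbital, their total current has small relative fluctuations. The field that they radiate should then be almost classical, and an almost classical field should keep them in a common orbital. Leopold and Pickl \cite{LP} confirmed this picture in non-relativistic quantum electrodynamics. Our aim is a proof in which each half of the picture corresponds to one estimate.

Let $\mathcal F_p$ be the bosonic Fock space over $\hh=L^2(\R^3)\otimes\mathbb C^2$, with vacuum $\Omega$ and annihilation operators $a(k,\lambda)$, where $k\in\R^3$ and $\lambda\in\{1,2\}$. We put
\[
a(f)=\sum_\lambda\int d^3k\,\overline{f(k,\lambda)}\,a(k,\lambda),\qquad
H_f=\sum_\lambda\int d^3k\,|k|\,a^*(k,\lambda)a(k,\lambda),
\]
so that $[a(f),a^*(g)]=\scp{f}{g}$. The Weyl operator $W(f)=e^{a^*(f)-a(f)}$ satisfies
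\begin{equation}\label{eq:shift}
W^*(f)\,a(k,\lambda)\,W(f)=a(k,\lambda)+f(k,\lambda).
\end{equation}
Choose $\vep_1(k),\vep_2(k)$ so that together with $k/|k|$ they form an orthonormal basis of $\R^3$. For a cutoff $\Lambda>0$ let $\tilde\kappa(k)=(2\pi)^{-3/2}\mathbf 1_{|k|\le\Lambda}$. The quantized vector potential is
\[
\Aq(x)=a(G_x)+a^*(G_x),\qquad
G_x(k,\lambda)=\frac{\tilde\kappa(k)}{\sqrt{2|k|}}\,e^{-ikx}\vep_\lambda(k).
\]
On $\HN=L^2(\R^{3N})\otimes\mathcal F_p$ we study $\Psi_{N,t}=e^{-itH_N}\Psi_{N,0}$, where
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N\Pi_j^2+\frac1N\sum_{i<j}v(x_i-x_j)+H_f,\qquad
\Pi_j=-i\nabla_j-N^{-1/2}\Aq(x_j).
\end{equation}
The hypothesis on the interaction is that of \cite{LP}.
\begin{itemize}
\item[(A1)] The function $v\in L^2(\R^3)+L^\infty(\R^3)$ is even and nonnegative, and $H_N$ is self-adjoint on $\mathcal D(H_N)=\mathcal D(-\sum_j\Delta_j+H_f)$.
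\end{itemize}
See \cite{HH,Hi} for the self-adjointness. The Coulomb potential is allowed.

The limiting model has a wave function $\varphi_t$ and real fields $\vA(t)$, $\vE(t)$. We write $\tilde f$ for the unitary Fourier transform of $f$ and $(\kappa*f)(x)=\int d^3k\,e^{ikx}\tilde\kappa(k)\tilde f(k)$. With
\[
\vA_\kappa=\kappa*\vA,\qquad D=-i\nabla-\vA_\kappa(t),\qquad V=v*|\varphi_t|^2,\qquad h=D^2+V,
\]
the Maxwell--Schr\"odinger equations are
\begin{equation}\label{eq:MS}
\begin{cases}
i\partial_t\varphi_t=h\varphi_t,\\
\partial_t\vA=-\vE,\qquad \nabla\cdot\vA=0,\\
\partial_t\vE=-\Delta\vA-(1-\nabla\operatorname{div}\Delta^{-1})(\kappa*\vj),\qquad
\vj=2\Re(\overline{\varphi_t}\,D\varphi_t).
\end{cases}
\end{equation}
The energy mode function and the energy of a solution are
\begin{align}
u_t(k,\lambda)&=2^{-1/2}\,\vep_\lambda(k)\cdot\big(|k|\tilde{\vA}(k,t)-i\tilde{\vE}(k,t)\big),\label{eq:u}\\
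\mathcal E_M[\varphi_t,u_t]&=\norm{D\varphi_t}^2+\tfrac12\scp{\varphi_t}{V\varphi_t}+\norm{u_t}^2.\nonumber
\end{align}

\section{Main result}

The two dynamics are compared through the reduced density matrix of one charge and the reduced energy matrix of the photons,
\begin{align*}
\gamma^{(1,0)}_{N,t}&=\tr_{2,\dots,N}\tr_{\mathcal F_p}\proj{\Psi_{N,t}},\\
\gamma^{(0,1)}_{N,t}(k,\lambda;k',\lambda')&=N^{-1}|k|^{1/2}|k'|^{1/2}\scp{a(k',\lambda')\Psi_{N,t}}{a(k,\lambda)\Psi_{N,t}}.
\end{align*}
As in \cite{LP}, a regular solution of \eqref{eq:MS} is taken as given.

\begin{definition}
The class $\mathcal G$ consists of the $L^2\oplus L^2\oplus L^2$ solutions $(\varphi_t,\vA(t),\vE(t))$ of \eqref{eq:MS} that lie in $H^2\oplus H^2\oplus H^1$ and satisfy $\norm{\varphi_t}=1$ for all $t\ge0$, and for which $\alpha_0:=|k|^{-1/2}u_0$ belongs to $\hh$.
\end{definition}

\begin{theorem}\label{thm:main}
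Assume (A1) and $(\varphi_t,\vA(t),\vE(t))\in\mathcal G$. Let $\Psi_{N,0}\in\mathcal D(H_N)$ be normalized and symmetric in $x_1,\dots,x_N$. Put $L=\max\{1,\Lambda\}$, $\mathcal E_0=\mathcal E_M[\varphi_0,u_0]$ and
\begin{align*}
a_N&=\tr\big|\gamma^{(1,0)}_{N,0}-\proj{\varphi_0}\big|, &
b_N&=N^{-1}\norm{H_f^{1/2}W^*(\sqrt N\alpha_0)\Psi_{N,0}}^2,\\
c_N&=\norm{(N^{-1}H_N-\mathcal E_0)\Psi_{N,0}}^2, &
\delta_N&=2a_N+b_N+c_N+L/N.
\end{align*}
There is an increasing function $C(s)$ of $\norm{\varphi_s}_{H^2}$, $\norm{\vA(s)}_{H^2}$ and $\norm{\vE(s)}_{L^2}$ such that, for all $N\ge1$ and $t\ge0$,
\begin{align}
\tr\big|\gamma^{(1,0)}_{N,t}-\proj{\varphi_t}\big|&\le\sqrt{\delta_N}\;e^{L^2\int_0^tC(s)\,ds},\label{eq:main1}\\
\tr\big|\gamma^{(0,1)}_{N,t}-\proj{u_t}\big|&\le\sqrt{\delta_N}\;C(t)\,e^{L^2\int_0^tC(s)\,ds}.\label{eq:main2}
\end{align}
If $\Psi_{N,0}=\varphi_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega$, then
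\begin{align}
\tr\big|\gamma^{(1,0)}_{N,t}-\proj{\varphi_t}\big|&\le N^{-1/2}L^2\,e^{L^2\int_0^tC(s)\,ds},\label{eq:main3}\\
\tr\big|\gamma^{(0,1)}_{N,t}-\proj{u_t}\big|&\le N^{-1/2}L^2\,C(t)\,e^{L^2\int_0^tC(s)\,ds}.\label{eq:main4}
\end{align}
The function $C$ depends on $v$ and on the $H^2\oplus H^2\oplus H^1$ norm of the classical initial datum, but not on $N$, $\Lambda$ or $\Psi_{N,0}$.
\end{theorem}

\begin{remark}
The bounds of \cite[Theorem 2.2]{LP} have $\Lambda^4$ in the exponent. Their prefactors are $\Lambda(a_N+b_N+c_N+N^{-1})^{1/2}$ in place of $\sqrt{\delta_N}$, and $N^{-1/2}\Lambda^2$ for product states. All four follow from Theorem~\ref{thm:main} when $\Lambda\ge\sqrt2$. For $1\le\Lambda<\sqrt2$ the same is true, with an extra factor $\sqrt2$ in the first bound.

A lower bound on $\Lambda$ is implicit in \cite{LP}, because for $\Lambda<\sqrt2$ the first bound cannot hold for every $N$ without an extra factor. Indeed, take $t=0$, $\alpha_0=0$ and, for a single large $N$, the state $\psi^{\otimes N}\otimes\Omega$, where $\psi$ is a translate of $\varphi_0$ with disjoint support. Then $a_N=2$, $b_N=0$ and, by Lemma~\ref{lem:initial}, $c_N=O(N^{-1})$.
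\end{remark}

\begin{remark}
In \eqref{eq:main1} and \eqref{eq:main2} the initial datum enters $C$ only through the number $\mathcal E_0$. If one uses the conservation of $\mathcal E_M$, as \cite{LP} does, this number is itself bounded in terms of the three norms at time $s$. Our proof does not need this conservation law. For product states, the constant in \cite[Lemma 9.1]{LP} depends on the initial datum as ours does.
\end{remark}

\section{Comparison with the literature}

Apart from the improved dependence on $\Lambda$, Theorem~\ref{thm:main} is due to Leopold and Pickl \cite{LP}. They extended the counting method of \cite{Pi,KP} by a functional for the field that is related to the coherent state method \cite{RS}, and they treated the Nelson model in the same way \cite{LPN}. Falconi and Leopold \cite{FL} included the soft photons and more general form factors, relying on the estimates of \cite{LP}. Leopold \cite{Le} proved a fermionic analogue for a smeared Coulomb interaction, with hypotheses on the photon number and the mean energy. The classical limit with a fixed number of charges is studied in \cite{AFH,JL}. We know of no other proof of the bosonic theorem.

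From \cite{LP} we take the counting functional and the idea that the variance of the energy controls the energy of the depleted part of the state. The tools are also known. Lemma~\ref{lem:field} is the usual bound of a field operator by the field energy, applied to shifted operators; related estimates appear in \cite{LP,LPN}. Lemma~\ref{lem:average} isolates the exchange of projectors used in \cite{KP} and \cite[Lemma 8.6]{LP}. The pull-through formula is familiar from photon number bounds for ground states, see for instance \cite{LMS}. Working with the kinetic momentum $\Pi_j$ as a whole is also central to \cite{JL}.

What is new is the reduction to two estimates. The proof in \cite{LP} bounds seven terms for the charges and six for the field, with the help of seven auxiliary statements. These are replaced as follows.
\begin{itemize}
\item We expand $\Pi_j^2$ around the classical operator $D_j^2$. The quadratic term is then a product of two fluctuation fields, and each factor is small. No auxiliary electric field is needed, nor any bound for $\Aq$ on the depleted part of the state.
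\item The matrix element that gives the rate of depletion also gives the energy of the depleted part. The separate commutator analysis of \cite[Lemma 8.4]{LP} becomes a one-line identity.
\item The fluctuation of the field solves a linear equation whose source is the fluctuation of the current. We bound this source by the same elementary inequality as the pair interaction.
\end{itemize}
For product states we apply $N^{-1}H_N-\mathcal E_0$ once to the state, which avoids the expansion of the second moment of $H_N$ in \cite[Section 9]{LP}. No result of \cite{LP} is used below.

\section{Notations}

Scalar products are antilinear in the first argument. We usually omit $t$ and write $\Psi=\Psi_{N,t}$, which is normalized, symmetric and in $\mathcal D(H_N)$. An index $j$ on a one-particle operator means that it acts on $x_j$. For an operator with three components, $\norm{X\Phi}^2=\sum_m\norm{X^m\Phi}^2$.

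We write $X\lesssim Y$ if $X\le C(t)Y$ with a function $C$ as in Theorem~\ref{thm:main}. It is enough to consider times $t$ with $\int_0^tC(s)\,ds<\infty$. For $C$ large enough the right-hand sides of \eqref{eq:MS} then lie in $L^1([0,t];L^2)$, so the solution is absolutely continuous in $L^2$. Time derivatives $d_t$ are understood almost everywhere.

\section{Organization of the proof}

Section~\ref{sec:functional} defines a functional $\beta$, and Section~\ref{sec:rdm} shows that it controls the two trace norms. Section~\ref{sec:derivative} contains the two main estimates, Lemmas~\ref{lem:Z} and \ref{lem:current}, which give $|d_t\beta|\lesssim L^2\beta$. Section~\ref{sec:initial} bounds $\beta(0)$, and Section~\ref{sec:proof} concludes.

We first record what is needed about the classical solution. Put
\[
g_x=|k|^{-1/2}G_x,\qquad
J_t(k,\lambda)=\scp{\varphi_t}{e^{-ikx}\vep_\lambda(k)\cdot D\varphi_t},\qquad
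\mu=\norm{v^2*|\varphi_t|^2}_\infty^{1/2}.
\]
Then
\begin{gather}
\norm{V}_\infty\le\mu,\qquad \mu+\norm{D\varphi}+\norm{D^2\varphi}+\norm{u}+\mathcal E_0\lesssim1,\label{eq:reg}\\
\vA_\kappa(x,t)=2\Re\scp{g_x}{u_t},\qquad i\partial_tu_t=|k|u_t-\sqrt2\,\tilde\kappa J_t.\label{eq:mode}
\end{gather}

\begin{proof}
The Fourier transform of an $H^2$ function is integrable, so $\norm{\varphi}_\infty+\norm{\vA_\kappa}_\infty\lesssim1$. If $v=v_1+v_2$ with $v_1\in L^2$ and $v_2\in L^\infty$, then $\mu\le\norm{v_1}_2\norm{\varphi}_\infty+\norm{v_2}_\infty$. The Cauchy--Schwarz inequality gives $\norm{V}_\infty\le\mu$. The rest of \eqref{eq:reg} follows from \eqref{eq:u} and $D^2=-\Delta+2i\vA_\kappa\cdot\nabla+\vA_\kappa^2$.

Let $P(k)$ be the projection onto $k^\perp$. Then
\[
2\scp{g_x}{u}=\int d^3k\,e^{ikx}\,\tilde\kappa\,P\big(\tilde{\vA}-i|k|^{-1}\tilde{\vE}\big).
\]
The first term is $\vA_\kappa(x)$. The second is purely imaginary, since $\vE$ is real and $P$ is even. Finally, $\vj=2\overline\varphi D\varphi+i\nabla|\varphi|^2$ and $\vep_\lambda(k)\cdot k=0$ imply $(2\pi)^{3/2}\vep_\lambda\cdot\tilde{\vj}=2J$. Differentiating \eqref{eq:u} with the help of \eqref{eq:MS} gives the equation for $u_t$.
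\end{proof}

\section{The counting functional}\label{sec:functional}

Let $p=\proj{\varphi_t}$ and $q=1-p$. Since $\varphi_t\in H^2$, the projectors $p_j$ and $q_j$ preserve $\mathcal D(H_N)$. For $\Phi\in\mathcal D(H_f^{1/2})$ we define $B_t\Phi\in\hh\otimes\HN$ by
\[
(B_t\Phi)(k,\lambda)=\big(N^{-1/2}|k|^{1/2}a(k,\lambda)-u_t(k,\lambda)\big)\Phi .
\]
The vector $\xi_t=B_t\Psi_{N,t}$ describes the deviation of the field from its classical value.

\begin{definition}
We set
\[
\beta^a=\norm{q_1\Psi}^2,\qquad \beta^b=\norm{\xi}^2,\qquad \beta=\beta^a+\beta^b+c_N+L/N.
\]
\end{definition}

This is the functional of \cite{LP}, with the constant $L/N$ added. Because $H_N$ commutes with its unitary group, we have at all times
\begin{equation}\label{eq:variance}
\norm{(N^{-1}H_N-\mathcal E_0)\Psi}^2=c_N\le\beta.
\end{equation}
Together with $v\ge0$ and the symmetry of $\Psi$, this gives
\begin{equation}\label{eq:energy}
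\norm{\Pi_1\Psi}^2+N^{-1}\scp{\Psi}{H_f\Psi}\le N^{-1}\scp{\Psi}{H_N\Psi}\le\mathcal E_0+\sqrt\beta.
\end{equation}

\section{Relation to reduced density matrices}\label{sec:rdm}

The first assertion of the next lemma is the standard comparison of trace distance and fidelity, cf.\ \cite{FG}.

\begin{lemma}\label{lem:rdm}
We have
\[
2\beta^a\le\tr\big|\gamma^{(1,0)}_{N,t}-p\big|\le2\sqrt{\beta^a},\qquad
\tr\big|\gamma^{(0,1)}_{N,t}-\proj{u_t}\big|\lesssim\sqrt\beta.
\]
\end{lemma}

\begin{proof}
The lower bound holds because $q-p$ is unitary and $\tr[(q-p)(\gamma^{(1,0)}_{N,t}-p)]=2\beta^a$. For a unit vector $\psi$, the trace norm of $\proj{\psi}-p$ is $2\norm{q\psi}$. Averaging over the spectral decomposition of $\gamma^{(1,0)}_{N,t}$ and using the concavity of the square root gives the upper bound.

The operator $\gamma^{(0,1)}_{N,t}$ is the partial trace over $\HN$ of $\proj{u\otimes\Psi+\xi}$. A partial trace does not increase the trace norm, so the distance to $\proj{u}$ is at most $2\norm{u}\norm{\xi}+\norm{\xi}^2$. This proves the claim if $\beta\le1$. If $\beta>1$, we bound the distance by $\tr\gamma^{(0,1)}_{N,t}+\norm{u}^2=N^{-1}\scp{\Psi}{H_f\Psi}+\norm{u}^2$ and use \eqref{eq:energy}.
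\end{proof}

\section{Estimates on the time derivative}\label{sec:derivative}

\subsection{Preliminary estimates}

We write
\[
\Pi_j=D_j-\Ad_j,\qquad \Ad_j=N^{-1/2}\Aq(x_j)-\vA_\kappa(x_j,t).
\]
The fluctuation field $\Ad_j$ is small on $\Psi$, and it stays small after any bounded operation on the charges.

\begin{lemma}\label{lem:field}
If $T$ is a bounded operator on $L^2(\R^{3N})$, then $\norm{\Ad_1T\Psi}\le\norm{T}\sqrt{L\beta}$.
\end{lemma}

\begin{proof}
For $g\in\hh$ with compact support let $B(g)=N^{-1/2}a(|k|^{1/2}g)-\scp{g}{u}$. The Cauchy--Schwarz inequality and the commutation relations give
\[
\norm{B(g)\Phi}\le\norm{g}\norm{B\Phi},\qquad
\norm{B(g)^*\Phi}^2=\norm{B(g)\Phi}^2+N^{-1}\norm{|k|^{1/2}g}^2\norm{\Phi}^2.
\]
By \eqref{eq:mode}, $\Ad_1=B(g_{x_1})+B(g_{x_1})^*$. The function $g_x$ is supported in $|k|\le\Lambda$ and satisfies $\sum_m\norm{g_x^m}^2=\Lambda/(2\pi^2)$. Applying the two relations at fixed $x_1,\dots,x_N$ and integrating, we get
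\[
\norm{\Ad_1\Phi}^2\le\frac{\Lambda}{2\pi^2}\Big(4\norm{B\Phi}^2+\frac{2\Lambda}{N}\norm{\Phi}^2\Big).
\]
Now take $\Phi=T\Psi$ and note that $BT\Psi=(1\otimes T)\xi$.
\end{proof}

The second tool serves as a law of large numbers.

\begin{lemma}\label{lem:average}
For $I\subset\{1,\dots,N\}$ and any vectors $\Phi_j\in\HN$,
\[
\Big\|\sum_{j\in I}\Phi_j\Big\|\le\sum_{j\in I}\norm{p_j\Phi_j}+\Big(\sum_{i,j\in I}\norm{q_i\Phi_j}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Split $\Phi_j=p_j\Phi_j+q_j\Phi_j$. Since the $q_j$ commute,
\[
\Big\|\sum_jq_j\Phi_j\Big\|^2=\sum_{i,j}\scp{q_j\Phi_i}{q_i\Phi_j}\le\sum_{i,j}\norm{q_i\Phi_j}^2.\qedhere
\]
\end{proof}

\subsection{Bound on $d_t\beta^a$}

\begin{lemma}\label{lem:Z}
The number $Z=\scp{q_1\Psi}{(H_N-h_1)p_1\Psi}$ satisfies $|Z|\lesssim L\beta$.
\end{lemma}

\begin{proof}
The terms of $H_N$ that do not involve the first charge commute with $p_1$, so they do not contribute. Since $\Ad_1$ is divergence free, $\Pi_1^2-D_1^2=\Ad_1^2-2\Ad_1\cdot D_1$. With $S_j=(v(x_1-x_j)-V(x_1))p_1$ we therefore have
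\begin{equation}\label{eq:Z}
Z=\scp{\Ad_1q_1\Psi}{\Ad_1p_1\Psi}-2\scp{q_1\Psi}{\Ad_1\cdot D_1p_1\Psi}
+\frac1N\Big\langle q_1\Psi,\sum_{j=2}^NS_j\Psi-V(x_1)p_1\Psi\Big\rangle.
\end{equation}
Apply Lemma~\ref{lem:field} with $T=q_1$, $T=p_1$ and $T=D_1^mp_1$, the last of which has norm $\norm{D^m\varphi}$. This bounds the first two terms by $L\beta$ and $6\norm{D\varphi}\sqrt L\,\beta$.

For the third term, the identity $p_1v^2(x_1-x_j)p_1=(v^2*|\varphi|^2)(x_j)p_1$ shows that $\norm{S_j}\le2\mu$. By the definition of $V$ we have $p_jS_jp_j=0$, that is, $p_jS_j=p_jS_jq_j$. Also, $S_j$ commutes with $q_i$ for $i\notin\{1,j\}$. Lemma~\ref{lem:average} with $\Phi_j=S_j\Psi$ and the symmetry of $\Psi$ give
\[
\Big\|\sum_{j=2}^NS_j\Psi\Big\|\le2\mu N\sqrt{\beta^a}+2\mu\big(N^2\beta^a+N\big)^{1/2}\le4\mu N\sqrt\beta.
\]
As $\norm{V}_\infty\le\mu$ and $N^{-1}\le\sqrt\beta$, the third term of \eqref{eq:Z} is at most $5\mu\beta$ in modulus.
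\end{proof}

The imaginary part of $Z$ gives the rate of depletion, and its real part enters the energy of $q_1\Psi$.

\begin{corollary}\label{cor:a}
The function $\beta^a$ is absolutely continuous, and
\[
|d_t\beta^a|\lesssim L\beta,\qquad \frac1N\sum_{j=1}^N\norm{\Pi_jq_1\Psi}^2\lesssim L\beta.
\]
\end{corollary}

\begin{proof}
The equations for $\Psi$ and $\varphi$ give $d_t\beta^a=i\scp{\Psi}{[H_N-h_1,q_1]\Psi}=2\Im Z$. Next, since $v$ and $H_f$ are nonnegative,
\[
\sum_j\norm{\Pi_jq_1\Psi}^2\le\scp{q_1\Psi}{H_Nq_1\Psi}
=\scp{q_1\Psi}{H_N\Psi}-\scp{q_1\Psi}{h_1p_1\Psi}-Z.
\]
By \eqref{eq:variance}, the right-hand side is at most $N(\mathcal E_0\beta^a+\sqrt{\beta^ac_N})+\norm{h\varphi}+|Z|$. This is $\lesssim NL\beta$, because $N\beta\ge1$.
\end{proof}

\subsection{Bound on $d_t\beta^b$}

The many-body counterpart of $J$ is
\[
\hat J(k,\lambda)=\frac1N\sum_{j=1}^Ne^{-ikx_j}\vep_\lambda(k)\cdot\Pi_j.
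\]

\begin{lemma}\label{lem:current}
Uniformly in $(k,\lambda)$, we have $\norm{(\hat J(k,\lambda)-J(k,\lambda))\Psi}\lesssim\sqrt{L\beta}$.
\end{lemma}

\begin{proof}
Fix $(k,\lambda)$ and put $w(x)=e^{-ikx}\vep_\lambda(k)$ and $\Phi_j=(w_j\cdot\Pi_j-J)\Psi$. By Lemma~\ref{lem:average} and symmetry,
\[
\norm{(\hat J-J)\Psi}\le\norm{p_1\Phi_1}+\Big(\frac1N\sum_{j=1}^N\norm{q_1\Phi_j}^2\Big)^{1/2}.
\]
Since $\nabla\cdot w=0$, the operator $p\,w\cdot D$ equals $|\varphi\rangle\langle\overline w\cdot D\varphi|$ and has norm at most $\norm{D\varphi}$. Moreover $p\,(w\cdot D)\,p=Jp$. Hence, by Lemma~\ref{lem:field},
\[
\norm{p_1\Phi_1}=\norm{p_1w_1\cdot D_1q_1\Psi-p_1w_1\cdot\Ad_1\Psi}\le\norm{D\varphi}\sqrt{\beta^a}+\sqrt{L\beta}.
\]
For $j\ge2$, the projector $q_1$ commutes with $w_j\cdot\Pi_j$. Using $|J|\le\norm{D\varphi}$ we obtain
\[
\frac1N\sum_{j=1}^N\norm{q_1\Phi_j}^2\lesssim\frac{\norm{\Pi_1\Psi}^2+1}{N}+\frac1N\sum_{j=2}^N\norm{\Pi_jq_1\Psi}^2+\beta^a\lesssim L\beta,
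\]
where the last step uses \eqref{eq:energy} and Corollary~\ref{cor:a}.
\end{proof}

The next lemma says that the field deviates from its classical value only through the current. Let $K=|k|\otimes1+1\otimes H_N$, which is self-adjoint on $\hh\otimes\HN$, and let
\[
R_t(k,\lambda)=\sqrt2\,\tilde\kappa(k)\big(\hat J(k,\lambda)-J_t(k,\lambda)\big)\Psi_{N,t}.
\]

\begin{lemma}\label{lem:b}
We have
\begin{equation}\label{eq:duhamel}
e^{itK}\xi_t=\xi_0+i\int_0^te^{isK}R_s\,ds.
\end{equation}
Consequently $\beta^b$ is absolutely continuous and $|d_t\beta^b|\lesssim L^2\beta$.
\end{lemma}

\begin{proof}
From $[a(k,\lambda),\Pi_j]=-N^{-1/2}G_{x_j}(k,\lambda)$ and $\nabla_x\cdot G_x=0$ we get the pull-through formula: for $f\in\hh$ with compact support,
\begin{equation}\label{eq:pull}
\big[N^{-1/2}a(|k|^{1/2}f),H_N\big]=N^{-1/2}a(|k|^{3/2}f)-\sqrt2\sum_\lambda\int d^3k\,\overline f\,\tilde\kappa\,\hat J .
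\end{equation}
This holds as an identity of forms on $\mathcal D(H_N)$. Indeed, it is an algebraic identity on the span of the vectors $\psi\otimes\chi$, where $\psi\in C_c^\infty(\R^{3N})$ and $\chi$ has finitely many photons with bounded momenta. This span is a core for $-\sum_j\Delta_j+H_f$. The operators $H_N$, $\Pi_j$, the two annihilation operators and their adjoints are all bounded relative to $-\sum_j\Delta_j+H_f$, so the identity extends.

Let $\Phi\in\mathcal D(H_N)$, $\Phi_t=e^{-itH_N}\Phi$ and $f_t=e^{-it|k|}f$. Then
\[
\scp{f\otimes\Phi}{e^{itK}\xi_t}=N^{-1/2}\scp{\Phi_t}{a(|k|^{1/2}f_t)\Psi_{N,t}}-\scp{f_t}{u_t}\scp{\Phi_t}{\Psi_{N,t}}.
\]
We may differentiate this expression, since $\Phi_t$ and $\Psi_{N,t}$ are differentiable in $\HN$ and continuous in $\mathcal D(H_N)$. The factor $\scp{\Phi_t}{\Psi_{N,t}}$ is constant. The derivative of $f_t$ cancels the first term on the right of \eqref{eq:pull} and the term $|k|u_t$ in \eqref{eq:mode}. What remains is
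\[
d_t\scp{f\otimes\Phi}{e^{itK}\xi_t}=i\scp{f_t\otimes\Phi_t}{R_t}.
\]
The norm $\norm{R_s}\le2\norm{\tilde\kappa}_2(\norm{\Pi_1\Psi_{N,s}}+\norm{D\varphi_s})$ is integrable on $[0,t]$, and the vectors $f\otimes\Phi$ span a dense subspace. This proves \eqref{eq:duhamel}.

Since $\beta^b=\norm{e^{itK}\xi_t}^2$, it follows that $|d_t\beta^b|\le2\norm{\xi}\norm{R}$. Lemma~\ref{lem:current} and $\norm{\tilde\kappa}_2^2=\Lambda^3/(6\pi^2)$ give $\norm{R}\lesssim L^2\sqrt\beta$.
\end{proof}

\subsection{Bound on $d_t\beta$}

\begin{lemma}\label{lem:gronwall}
For a suitable function $C$ and $\Gamma(t)=L^2\int_0^tC(s)\,ds$,
\[
\beta(t)\le\beta(0)\,e^{\Gamma(t)},\qquad
\beta^a(t)\le\beta^a(0)+\beta(0)\big(e^{\Gamma(t)}-1\big).
\]
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:a} and Lemma~\ref{lem:b}, we can choose $C$ so that $|d_t\beta^a|+|d_t\beta^b|\le\Gamma'\beta$. Gronwall's lemma gives the first bound. The second follows by integrating $d_t\beta^a\le\beta(0)\Gamma'e^{\Gamma}$.
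\end{proof}

\section{Initial conditions}\label{sec:initial}

\begin{lemma}\label{lem:initial}
We have $\beta^a(0)\le a_N/2$ and $\beta^b(0)=b_N$, so that $\beta(0)\le\delta_N$. For the state $\Psi_{N,0}=\varphi_0^{\otimes N}\otimes W(\sqrt N\alpha_0)\Omega$ we have $a_N=b_N=0$ and
\[
\beta(0)=c_N+L/N\le ML^4/N,
\]
where $M\ge1$ depends only on $v$ and on the $H^2\oplus H^2\oplus H^1$ norm of the classical initial datum.
\end{lemma}

\begin{proof}
The first two statements follow from Lemma~\ref{lem:rdm} and \eqref{eq:shift}. Now consider the product state, for which clearly $a_N=b_N=0$. It lies in $\mathcal D(H_N)$, because $\varphi_0\in H^2$ and
\[
\norm{|k|\alpha_0}=\norm{|k|^{1/2}u_0}\le\norm{\vA(0)}_{H^2}+\norm{\vE(0)}_{H^1}.
\]
All quantities below are taken at $t=0$. Put $\Xi=\varphi_0^{\otimes N}\otimes\Omega$ and $\bar v=\scp{\varphi_0}{V\varphi_0}\le\mu$. Conjugation with $W=W(\sqrt N\alpha_0)$ turns $\Pi_j$ into $D_j-N^{-1/2}\Aq(x_j)$, and
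\[
W^*H_fW\Omega=N\norm{u_0}^2\,\Omega+\sqrt N\,a^*(|k|\alpha_0)\Omega.
\]
Therefore
\begin{align*}
W^*(N^{-1}H_N-\mathcal E_0)\Psi_{N,0}
&=\frac1N\sum_j\big(D_j^2-\norm{D\varphi_0}^2\big)\Xi+\frac1{N^2}\sum_{i<j}\big(v(x_i-x_j)-\bar v\big)\Xi\\
&\quad+\frac1N\sum_j\Big(\frac{\Aq(x_j)^2}{N}-\frac{2\Aq(x_j)\cdot D_j}{\sqrt N}\Big)\Xi
+\Big(\frac{a^*(|k|\alpha_0)}{\sqrt N}-\frac{\bar v}{2N}\Big)\Xi.
\end{align*}
We bound the four terms in turn.

The vectors in the first sum are mutually orthogonal and have norm at most $\norm{D^2\varphi_0}$. The first term thus has norm at most $N^{-1/2}\norm{D^2\varphi_0}$.

The vectors in the second sum have norm at most $\mu$, and two of them are orthogonal if their index pairs are disjoint. At most $N^3$ scalar products remain, so the second term has norm at most $N^{-1/2}\mu$.

For the third term we use $\norm{\Aq^m(x)\Omega}=\norm{G_x^m}$ and $\norm{\Aq^m(x)^2\Omega}=\sqrt3\,\norm{G_x^m}^2$, together with $\sum_m\norm{G^m_x}^2=\Lambda^2/(4\pi^2)$. Its norm is at most $N^{-1}\Lambda^2+N^{-1/2}\Lambda\norm{D\varphi_0}$.

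The last term has norm at most $N^{-1/2}(\norm{|k|\alpha_0}+\mu)$. Adding the four bounds and using \eqref{eq:reg} proves the claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We combine Lemmas~\ref{lem:rdm}, \ref{lem:gronwall} and \ref{lem:initial} with Bernoulli's inequality $1+r(e^\Gamma-1)\le e^{r\Gamma}$, valid for $r\ge1$. For the charges,
\[
\Big(\tr\big|\gamma^{(1,0)}_{N,t}-\proj{\varphi_t}\big|\Big)^2\le4\beta^a(t)\le2a_N+4\beta(0)\big(e^{\Gamma(t)}-1\big).
\]
The right-hand side is at most $\delta_Ne^{4\Gamma(t)}$ in general, and at most $L^4N^{-1}e^{4M\Gamma(t)}$ for the product state. For the photons,
\[
\tr\big|\gamma^{(0,1)}_{N,t}-\proj{u_t}\big|\lesssim\sqrt{\beta(0)}\;e^{\Gamma(t)/2},
\]
where $\beta(0)\le\delta_N$ in general and $\beta(0)\le ML^4/N$ for the product state. After enlarging $C$, these are the estimates \eqref{eq:main1}--\eqref{eq:main4}. \qed

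\begin{thebibliography}{99}

\bibitem{AFH} Z. Ammari, M. Falconi and F. Hiroshima, \emph{Towards a derivation of Classical ElectroDynamics of charges and fields from QED}, arXiv:2202.05015.

\bibitem{FL} M. Falconi and N. Leopold, \emph{Derivation of the Maxwell--Schr\"odinger equations: A note on the infrared sector of the radiation field}, J. Math. Phys. 64 (2023); arXiv:2203.16368.

\bibitem{FG} C. A. Fuchs and J. van de Graaf, \emph{Cryptographic distinguishability measures for quantum-mechanical states}, IEEE Trans. Inform. Theory 45 (1999), 1216--1227.

\bibitem{HH} D. Hasler and I. Herbst, \emph{On the self-adjointness and domain of Pauli--Fierz type Hamiltonians}, Rev. Math. Phys. 20 (2008), 787--800.

\bibitem{Hi} F. Hiroshima, \emph{Self-adjointness of the Pauli--Fierz Hamiltonian for arbitrary values of coupling constants}, Ann. Henri Poincar\'e 3 (2002), 171--201.

\bibitem{JL} L. Jougla and N. Leopold, \emph{Classical limit of the Pauli--Fierz dynamics}, arXiv:2605.00228.

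\bibitem{KP} A. Knowles and P. Pickl, \emph{Mean-field dynamics: singular potentials and rate of convergence}, Comm. Math. Phys. 298 (2010), 101--138.

\bibitem{Le} N. Leopold, \emph{Derivation of the Maxwell--Schr\"odinger and Vlasov--Maxwell equations from non-relativistic QED}, arXiv:2411.07085.

\bibitem{LP} N. Leopold and P. Pickl, \emph{Derivation of the Maxwell--Schr\"odinger equations from the Pauli--Fierz Hamiltonian}, SIAM J. Math. Anal. 52 (2020), 4900--4936; arXiv:1609.01545. Statement and section numbers refer to the arXiv text.

\bibitem{LPN} N. Leopold and P. Pickl, \emph{Mean-field limits of particles in interaction with quantized radiation fields}, in: Macroscopic Limits of Quantum Systems, Springer Proc. Math. Stat. 270 (2018), 185--214.

\bibitem{LMS} M. Loss, T. Miyao and H. Spohn, \emph{Lowest energy states in nonrelativistic QED: atoms and ions in motion}, J. Funct. Anal. 243 (2007), 353--393.

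\bibitem{Pi} P. Pickl, \emph{A simple derivation of mean field limits for quantum systems}, Lett. Math. Phys. 97 (2011), 151--164.

\bibitem{RS} I. Rodnianski and B. Schlein, \emph{Quantum fluctuations and rate of convergence towards mean field dynamics}, Comm. Math. Phys. 291 (2009), 31--61.

\end{thebibliography}

\end{document}
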